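\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\divergence}{div}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{remark}[theo]{Remark}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}
\title[A short proof of Yau's conjecture]{A short proof of the existence of infinitely many minimal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of A. Song's theorem, conjectured by S.-T. Yau, that every closed Riemannian manifold of dimension between $3$ and $7$ contains infinitely many closed embedded minimal hypersurfaces. We keep Song's idea of attaching cylindrical ends to a core. The ends are attached by a $C^1$ conformal change, and the widths are shown to be linear up to a bounded error.
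\end{abstract}

\maketitle

\section{Introduction}

Closed minimal hypersurfaces are the critical points of area, and min-max theory is the general method for finding them. The work of Almgren, Pitts \cite{Pitts} and Schoen--Simon \cite{SS} provides a smooth embedded one in each closed Riemannian manifold of dimension between $3$ and $7$. Yau predicted that there are many more.

\medskip
\noindent\textbf{Conjecture} (S.-T. Yau \cite{Yau}):
\textit{There are infinitely many closed immersed minimal surfaces in every closed Riemannian three-manifold.}
\medskip

Min-max theory supplies an unbounded sequence of critical values, the widths. The obstacle is that they might all come from a few hypersurfaces counted with growing multiplicities. Marques and Neves \cite{MN} overcame it when any two closed embedded minimal hypersurfaces meet, which is called the Frankel property. Generic metrics were treated by Irie, Marques and Neves \cite{IMN}, and again through the multiplicity one theorems of Chodosh--Mantoulidis \cite{CM} and Zhou \cite{Zhou}. The general case is due to Song.

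\begin{theo}[Song \cite{Song}]\label{main}
Every closed Riemannian manifold $(M^{n+1},g)$ with $2\le n\le 6$ contains infinitely many smooth, closed, embedded minimal hypersurfaces.
\end{theo}

Our purpose is to give a simpler proof. The plan is Song's: cut out a core with the Frankel property, attach cylinders to it, and compare the widths of the resulting manifold with the areas available in the core. In \cite{Song} the glued metric is only Lipschitz. Most of the work there goes into showing that limits of minimal hypersurfaces for approximating metrics are stationary and integral. The argument also calls on free boundary min-max theory, on index bounds and compactness for minimal hypersurfaces, on the multiplicity one theorem, on the Gromov--Guth bound and on Weyl's equidistribution theorem. The later developments that we know, such as \cite{SZ,StSun,LW}, build on the same construction.

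None of these steps is needed for the argument in the core given here. There are three main changes.
\begin{itemize}
\item We attach the ends by freezing only the \emph{area element} of the cross-sections, through a conformal factor. Because the boundary of the core is minimal, this factor is $C^1$. Stationarity and integrality then pass to the limit at once.
\item An explicit sweepout shows that the widths are linear up to a \emph{bounded} error, where \cite{Song} has an error $O(p^{1/(n+1)})$. The gaps between consecutive widths therefore converge, and the final contradiction comes from the pigeonhole principle.
\item We use the Allen--Cahn widths of Gaspar and Guaraco \cite{GG,GG2}. The parity of the multiplicities is then part of the basic convergence theorem. One integration by parts removes the need for any regularity theory at the boundary.
\end{itemize}
The construction of the core is also reduced to a single minimization argument.

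Apart from classical material, we quote the three general theorems stated in Subsection \ref{prelim}. As in \cite{Song}, we also quote \cite{MN} for the case where $M$ itself has the Frankel property. No result of \cite{Song} is assumed.

\subsection*{Outline of proof}
Assume that $M$ has only finitely many minimal hypersurfaces. Cutting along some of them gives a core $U$. Let $a$ be the largest area of a component of $\partial U$. The minimal hypersurfaces inside $U$ meet pairwise, and their areas $\alpha_1,\dots,\alpha_r$, doubled in the one-sided case, exceed $a$. Each width $\omega_p$ of $U$ with cylindrical ends is an integer multiple of some $\alpha_i$, and $\omega_{p+1}-\omega_p\to a$. But just after an approximate common multiple of the $\alpha_i$ comes an interval longer than $a$ that contains no multiple of any of them. The widths cannot step over it.

\section{Min-max theory on a manifold with cylindrical ends}

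Ambient manifolds have dimension $n+1$ with $2\le n\le6$. Hypersurfaces are smooth, embedded and without boundary, and $|\Gamma|$ denotes the area of $\Gamma$. For $\Gamma$ closed and connected, we put $\alpha(\Gamma)=|\Gamma|$ if $\Gamma$ is two-sided and $\alpha(\Gamma)=2|\Gamma|$ if it is one-sided.

\subsection{Preliminaries}\label{prelim}
Fix a smooth even function $W$ with $W(s)=\frac9{32}(1-s^2)^2$ for $|s|\le2$, with $W'>0$ on $(1,\infty)$, and with $W''$ equal to a positive constant near infinity. The normalization is such that $q(s)=\tanh(3s/4)$ satisfies
$$(q')^2=2W(q),\qquad \int_{\mathbb R}(q')^2=1.$$
Let $X$ be a compact manifold with boundary, with a continuous Riemannian metric. For $u\in H^1(X)$ and $\epsilon\in(0,1]$, set
$$e_\epsilon(u)=\frac\epsilon2|\nabla u|^2+\frac{W(u)}\epsilon,\qquad E_\epsilon(u;\Omega)=\int_\Omega e_\epsilon(u),\qquad E_\epsilon(u)=E_\epsilon(u;X).$$

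Let $p\ge1$. A compact set $A=-A$ in a Hilbert space is a \emph{$p$-sweepout} if either $0\in A$, or the class $\lambda\in\check H^1(A/\pm;\mathbb Z_2)$ of the double cover $A\to A/\pm$ satisfies $\lambda^p\neq0$. We use two standard properties \cite{FR}.
\begin{itemize}
\item[(S1)] An odd continuous image of the sphere $\mathbb S^p$, or of a $p$-sweepout, is a $p$-sweepout.
\item[(S2)] The zero set of an odd continuous real function on a $(p+1)$-sweepout is a $p$-sweepout.
\end{itemize}
The first is the naturality of $\lambda$. The second follows by taking cup products, since $\lambda$ vanishes on the complement of the zero set. With $A$ ranging over the $p$-sweepouts in $H^1(X)$, define
$$c_{p,\epsilon}(X)=\inf_A\max_{A}E_\epsilon,\qquad c_p(X)=\limsup_{\epsilon\to0}c_{p,\epsilon}(X).$$

\begin{known}[{\cite{Vit}, \cite[Chapter 10]{Gh}; see \cite[Section 3]{GG}}]\label{A}
Let $E$ be an even $C^2$ function on a Hilbert space. Assume that it is bounded below, satisfies the Palais--Smale condition, and has Fredholm Hessians. Let $c=\inf_A\max_AE$, where $A$ ranges over the $p$-sweepouts. If $c<E(0)$, then $E$ has a critical point at level $c$ of Morse index at most $p$.
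\end{known}

When the metric of $X$ is smooth, this applies to $E_\epsilon$ on $H^1(X)$. Indeed $W''$ is bounded, $E_\epsilon$ is coercive, and its gradient is a compact perturbation of $\epsilon\,\mathrm{Id}$. The critical points are smooth up to the boundary and satisfy
\begin{equation}\label{AC}
\epsilon^2\Delta u=W'(u),\qquad |u|\le1,
\end{equation}
together with the Neumann condition $\partial_\nu u=0$ on $\partial X$.

\begin{known}[Hutchinson--Tonegawa, Tonegawa--Wickramasekera, Guaraco]\label{B}
Let the metric of $X$ be smooth. Let $u_i$ solve \eqref{AC} with $\epsilon=\epsilon_i\to0$, with bounded energies and Morse indices. Along a subsequence, the measures $e_{\epsilon_i}(u_i)\,d\mathrm{vol}$ converge in the interior of $X$ to $\sum_jm_j\mathcal H^n\llcorner\Gamma_j$. Here the $\Gamma_j$ are the components of a minimal hypersurface, possibly empty, properly embedded in the interior of $X$. The $m_j$ are positive integers, and $m_j$ is even if $\Gamma_j$ is one-sided.
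\end{known}

See \cite[Theorem 1]{HT} and \cite{TW} for open subsets of Euclidean space, and \cite[Theorems 3.7, 3.8 and Appendix B]{Gua} for Riemannian metrics and bounded index. The last reference works on a closed manifold, but its arguments are local, and we assert nothing at $\partial X$. Smoothness rests on the regularity theory of \cite{Wic}. The parity statement comes from \cite[Theorem 1(4)]{HT}: the limit of $u_i$ changes sign across a component of odd multiplicity, so such a component is two-sided.

\begin{known}[{Solomon--White \cite{SW}, White \cite[Theorem 4]{Wh}}]\label{C}
Let $X$ be a smooth Riemannian manifold, not necessarily complete, with connected minimal boundary. Let $V$ be an integral $n$-varifold in $X$, stationary under all compactly supported vector fields. If $\spt V$ meets $\partial X$, then $V=V_1+V_2$ with $\spt V_1=\partial X$ and $\spt V_2\cap\partial X=\varnothing$.
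\end{known}

\subsection{Conformal construction of the cylindrical ends}\label{construction}
Let $\Sigma$ be a minimal boundary component of a compact manifold. Following \cite{Song}, we call $\Sigma$ \emph{contracting} if it has a collar smoothly foliated by hypersurfaces $\Sigma_t$, $-1\le t\le0$, with $\Sigma_0=\Sigma$, whose mean curvature vectors for $t<0$ are nowhere zero and point towards $\Sigma$. If they point away from $\Sigma$ instead, we call $\Sigma$ \emph{expanding}. In that case $|\Sigma_t|<|\Sigma|$ for $t<0$.

For the rest of this section, $(U,g)$ is compact and connected, and its boundary is non-empty, minimal and contracting. We write $a$ for the largest area of a component of $\partial U$.

Following the orthogonal trajectories of the leaves, identify the collar with $\partial U\times[-1,0]$ so that $\partial_t$ is normal to $\Sigma_t=\partial U\times\{t\}$. Let
$$N=U\cup(\partial U\times[0,\infty)),\qquad N_\ell=\{t\le\ell\},$$
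where $t$ is extended by $-1$ to the rest of $U$. Extend $g$ to any smooth metric on $N$ for which $\partial_t$ remains normal to the leaves, and which equals $g|_{\partial U}+dt^2$ on $\{t\ge1\}$.

Let $J(x,t)$ be the ratio of the area elements of $\Sigma_t$ and $\Sigma_0$. By the first variation formula,
\begin{equation}\label{J}
J(\cdot,0)=1,\qquad\partial_tJ(\cdot,0)=0,\qquad \partial_tJ<0\ \text{ for }-1\le t<0.
\end{equation}
In a conformal metric $w^{2/n}g$, the area element of $\Sigma_t$ is given by $wJ$. Its mean curvature vector is thus a positive multiple of $-\partial_t(wJ)\,\partial_t$.

Choose a smooth function $\tau:\mathbb R\to(-\infty,0)$ with $0<\tau'\le1$ and $\tau(s)=s$ for $s\le-1$. For integers $k\ge3$, define
$$w(x,t)=\frac{J(x,\min\{t,0\})}{J(x,t)},\qquad w_k(x,t)=\frac{J(x,\tau(kt)/k)}{J(x,t)}.$$
Extend both functions by $1$ to the rest of $U$, and put $h=w^{2/n}g$ and $h_k=w_k^{2/n}g$.

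\begin{lemma}\label{metrics}
These metrics have the following properties.
\begin{enumerate}
\item We have $h=g$ on $U$ and on $\{t\ge1\}$. On $\{t>0\}$ the metric $h$ is smooth and the leaves are $h$-minimal.
\item The metric $h_k$ is smooth and equals $g$ on $\{t\le-1/k\}$. Moreover $\partial_t(w_kJ)<0$ on $\{t>-1\}$.
\item The function $w$ is $C^1$, and $\|w_k-w\|_{C^1(N,g)}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from the definitions and \eqref{J}. By \eqref{J} again, $w$ is $C^1$ and $|J-1|+|dJ|=O(|t|)$. On $\{t\le-1/k\}$ we have $w_k=w$. On $\{t\ge-1/k\}$, the functions $\min\{t,0\}$ and $\tau(kt)/k$ are $1$-Lipschitz in $t$ with values in $[-1/k,0]$. So both numerators are $1+O(1/k)$ in $C^1$ there.
\end{proof}

\subsection{The widths and a cylindrical Weyl law with bounded error}
Restricting functions to a subdomain preserves $p$-sweepouts by (S1), and does not increase energy. So $c_p(N_\ell,h)$ is nondecreasing in $\ell$, and we can define the \emph{widths}
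$$\omega_p=\lim_{\ell\to\infty}c_p(N_\ell,h).$$

\begin{theo}\label{weyl}
There is a constant $C$ such that for all $p\ge1$,
$$\omega_{p+1}\ge\omega_p+a\qquad\text{and}\qquad\omega_p\le pa+C.$$
Consequently $\omega_{p+1}-\omega_p\to a$.
\end{theo}

The first inequality is the Allen--Cahn form of an inequality of Song, and we prove it by the Lusternik--Schnirelmann argument of \cite{Gro,Guth,LMN}. For the second we sweep out small cells one after another, in the spirit of \cite{LMN,Dey}. We parametrize signed partitions of an interval by a sphere as in \cite{HR}.

\begin{proof}
\textbf{Step 1: the first inequality.}
Let $\Sigma$ be a component of $\partial U$ of area $a$. Put $\Phi(s)=(3s-s^3)/4$ for $|s|\le1$, and $\Phi(s)=\frac12\sign s$ otherwise. On $[-1,1]$ we have $\Phi'=\sqrt{2W}$ and $\frac12-|\Phi(s)|=\frac14(1-|s|)^2(2+|s|)\le2W(s)$. Hence $v=\Phi(u)$ satisfies
$$|\nabla v|\le e_\epsilon(u),\qquad |v|\ge\tfrac12-2e_\epsilon(u).$$
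Let $\ell,R\ge1$ and $u\in H^1(N_{\ell+2R})$, and set $F(t)=\int_{\Sigma\times\{t\}}v$. By the $L^1$ Poincar\'e inequality on $\Sigma$, for almost every $t\in[\ell,\ell+2R]$,
\begin{equation}\label{slice}
|F(t)|\ge\int_{\Sigma\times\{t\}}\Big(|v|-\Big|v-\frac{F(t)}a\Big|\Big)\ge\frac a2-C_1\int_{\Sigma\times\{t\}}e_\epsilon(u),
\end{equation}
where $C_1$ depends only on $\Sigma$.

Suppose that $F(\ell+R)=0$, and let $I$ be either half of $[\ell,\ell+2R]$. Then $|F|\le E_\epsilon(u;\Sigma\times I)$ on $I$. Averaging \eqref{slice} over $I$ gives $(1+C_1/R)E_\epsilon(u;\Sigma\times I)\ge a/2$. Adding the two halves, we get
\begin{equation}\label{cost}
E_\epsilon(u;\Sigma\times[\ell,\ell+2R])\ge\frac a{1+C_1/R}.
\end{equation}

The number $F(\ell+R)$ is an odd function of $u$, continuous by the trace theorem. Given a $(p+1)$-sweepout in $H^1(N_{\ell+2R})$, take the elements where it vanishes and restrict them to $N_\ell$. By (S2) and (S1) this gives a $p$-sweepout. So some element satisfies both \eqref{cost} and $E_\epsilon(u;N_\ell)\ge c_{p,\epsilon}(N_\ell,h)$. Therefore
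$$c_{p+1,\epsilon}(N_{\ell+2R},h)\ge c_{p,\epsilon}(N_\ell,h)+\frac a{1+C_1/R}.$$
Now let $\epsilon\to0$, and then $\ell,R\to\infty$.

\medskip
\textbf{Step 2: the second inequality.}
In this step distances, areas and volumes refer to $g$. Fix $\Lambda\ge1$ such that, for all $u$ and $\epsilon$, the measure $e_\epsilon(u)\,d\mathrm{vol}$ computed with $h$ is at most $\Lambda$ times the one computed with $g$. Cover $N_1$ by open geodesic balls $B_1,\dots,B_m$ of $N$. Choose them so small that the concentric spheres in each $\overline B_i$ are smooth and have area at most $a/\Lambda$. Let $K=\bigcup_i\partial B_i$ and $\rho=\dist(\cdot,K)$. Since $N$ has linear volume growth, there is $C_2$ with
\begin{equation}\label{tube}
\mathrm{vol}\{\rho<r\}\le C_2r\qquad\text{for all }r>0.
\end{equation}

Take $\ell$ so large that $N_\ell$ contains the closed balls. Then $N_\ell\setminus K$ is partitioned into finitely many relatively open cells: the sets $B_i\setminus(K\cup B_1\cup\dots\cup B_{i-1})$, and the part of each end that lies outside the closed balls. On a cell of the first kind, let $f$ be the distance to the center of $B_i$, and let $\theta=\Lambda$. On a cell of the second kind, where $h=g$, let $f=t$ and $\theta=1$. Add a constant to $f$ on each cell so that different cells have disjoint ranges, all inside an interval $(0,D)$. Then $|\nabla f|=1$ almost everywhere, and each level set of $f$ lies in a single cell. The coarea formula gives
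\begin{equation}\label{coarea}
\int_{N_\ell}\theta\,\psi(f)\le a\int_{\mathbb R}\psi\qquad\text{for every continuous }\psi\ge0.
\end{equation}

For $z=(z_0,\dots,z_p)\in\mathbb S^p$, put $s_j=D\sum_{i<j}z_i^2$, so that $0=s_0\le\dots\le s_{p+1}=D$. Let
$$d_z=\min\{\rho,|f-s_1|,\dots,|f-s_p|\},$$
with $d_z=0$ on $K$. Define
$$u_z=\sign(z_j)\,q(d_z/\epsilon)\quad\text{on }\{s_j<f<s_{j+1}\},\qquad 0\le j\le p,$$
and $u_z=0$ elsewhere. The function $d_z$ is locally $1$-Lipschitz, and the sign is locally constant on $\{d_z>0\}$. So $u_z$ is Lipschitz. The map $z\mapsto u_z$ is odd. It is continuous into $H^1(N_\ell)$: as $z'\to z$, we have $d_{z'}\to d_z$ uniformly and in $H^1$, and the signs converge almost everywhere. By (S1) its image is a $p$-sweepout.

The function $\psi_\epsilon(s)=\epsilon^{-1}q'(s/\epsilon)^2$ is even, decreases on $[0,\infty)$, and has integral $1$. In the metric $g$,
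$$e_\epsilon(u_z)\le\psi_\epsilon(d_z)\le\psi_\epsilon(\rho)+\sum_{j=1}^p\psi_\epsilon(f-s_j).$$
By \eqref{tube} and the layer cake formula, $\int_N\psi_\epsilon(\rho)\le C_2$. Multiplying by $\theta$ and using \eqref{coarea}, we find that the energy of $u_z$ in the metric $h$ is at most $pa+\Lambda C_2$. The constant $C=\Lambda C_2$ is independent of $p$, $\epsilon$ and $\ell$, so $\omega_p\le pa+C$.

Finally, $\omega_p-pa$ is nondecreasing and bounded. It converges, so its increments tend to zero.
\end{proof}

\subsection{Confinement of the min-max hypersurfaces}
We first show that minimal hypersurfaces of bounded area avoid the region where the metric was changed. The idea of playing connectedness against Theorem \ref{C} comes from \cite{Song}.

\begin{lemma}\label{confine}
Given $L>0$, the following holds for all large $k$. Every connected $h_k$-minimal hypersurface $\Gamma$ of area at most $L$, properly embedded in $\{t<k\}$, is a compact subset of $\{t<-1/k\}$.
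\end{lemma}

\begin{proof}
By properness, $t$ attains a minimum on $\Gamma$. By Lemma \ref{metrics}(2), the regions $\{t\ge s\}$ with $s>-1$ are strictly mean convex for $h_k$. The maximum principle therefore forces this minimum to be $-1$.

Written in the metric $g$, the minimality of $\Gamma$ says that
\begin{equation}\label{stat}
\int_\Gamma\big(w_k\divergence_\Gamma Y+dw_k(Y)\big)=0
\end{equation}
for all vector fields $Y$ compactly supported in $\{t<k\}$. So the $g$-mean curvature of $\Gamma$ is at most $|\nabla\log w_k|$. By Lemma \ref{metrics}(3), it is bounded independently of $k$, and so is the $g$-area of $\Gamma$. Since $(N,g)$ has bounded geometry, the monotonicity formula gives $c,r_0>0$, independent of $k$ and $\Gamma$, with
\begin{equation}\label{density}
|\Gamma\cap B_r(y)|\ge cr^n\qquad\text{for }y\in\Gamma\cap N_{k-1},\ r\le r_0.
\end{equation}
As $t(\Gamma)$ is an interval containing $-1$, the area bound and \eqref{density} give $\Gamma\subset N_\ell$ for large $k$, with $\ell$ independent of $k$ and $\Gamma$. In particular $\Gamma$ is compact.

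Suppose that for infinitely many $k$, such a hypersurface $\Gamma_k$ meets $\{t\ge-1/k\}$. By Allard's compactness theorem \cite{All} in the fixed smooth metric $g$, a subsequence converges to an integral varifold $V$. By \eqref{density}, $\Gamma_k\to\spt V$ in the Hausdorff distance. Thus $\spt V$ is connected, it meets $\{t=-1\}$, and $t_0=\max_{\spt V}t$ is nonnegative. Since $w_k\to w$ in $C^1$, we may pass to the limit in \eqref{stat}:
$$\int\big(w\divergence_SY+dw(Y)\big)\,dV(y,S)=0\qquad\text{for all }Y.$$

If $t_0>0$, this says that in $\{t>0\}$ the varifold $V$, with the same multiplicities, is stationary for the smooth metric $h$. If $t_0=0$, then $w=1$ and $dw=0$ on $\spt V$, so $V$ is stationary for $g$. In either case $\Sigma_{t_0}$ is minimal for the metric in question, and $\spt V$ touches it from one side. Apply Theorem \ref{C} in a collar on that side. It shows that a component of $\Sigma_{t_0}$ is open and closed in $\spt V$. This is impossible, since $\spt V$ is connected and meets $\{t=-1\}$.
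\end{proof}

Let $\mathcal A(U)$ be the set of finite sums $\sum_j n_j\alpha(\Gamma_j)$, where the $n_j$ are positive integers and the $\Gamma_j$ are disjoint closed connected minimal hypersurfaces in the interior of $(U,g)$. The empty sum is allowed.

\begin{theo}\label{realize}
Every width $\omega_p$ lies in the closure of $\mathcal A(U)$.
\end{theo}

\begin{proof}
By Lemma \ref{metrics}(3), the energies for $h_k$ and $h$ differ by a factor that tends to $1$, uniformly in $u$ and $\epsilon$. Hence $c_p(N_k,h_k)\to\omega_p$. Fix $k$ so large that $c_p(N_k,h_k)\le L:=\omega_p+1$ and that Lemma \ref{confine} applies. It suffices to show that $c_p(N_k,h_k)\in\mathcal A(U)$. From now on we work in $(N_k,h_k)$.

Since $E_\epsilon(0)\to\infty$ as $\epsilon\to0$, Theorem \ref{A} gives $\epsilon_i\to0$ and critical points $u_i$ of index at most $p$ with $E_{\epsilon_i}(u_i)\to c_p(N_k,h_k)$. Let $\Gamma_j$ and $m_j$ be given by Theorem \ref{B}. By Lemma \ref{confine}, the $\Gamma_j$ are closed and lie in $\{t<-1/k\}$, where $h_k=g$. By properness there are finitely many of them. The parity statement gives $\sum_jm_j|\Gamma_j|\in\mathcal A(U)$. Moreover
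$$E_{\epsilon_i}(u_i;N_2)\to\sum_jm_j|\Gamma_j|,\qquad E_{\epsilon_i}(u_i;\{1\le t\le2\})\to0.$$

It remains to see that $E_{\epsilon_i}(u_i;\{t\ge2\})\to0$. This follows from an identity of Pohozaev type. Write $e=e_{\epsilon_i}(u_i)$. By \eqref{AC}, the tensor
$$\Theta=e\,h_k-\epsilon_i\,du_i\otimes du_i$$
is divergence free. Its trace is $(n+1)e-\epsilon_i|\nabla u_i|^2\ge(n-1)e\ge e$. On $\{t\ge1\}$ we have $J=1$ and $h_k=w_k^{2/n}(g|_{\partial U}+dt^2)$. So the symmetric part of $\nabla\partial_t$ is $-\kappa h_k$ there, where $\kappa=-\frac1n\partial_t\log w_k$. By Lemma \ref{metrics}(2), $\kappa\ge\kappa_0>0$ on $\{1\le t\le k\}$.

Let $Y=\zeta(t)\partial_t$, where $\zeta$ is smooth, $\zeta=0$ for $t\le1$ and $\zeta=1$ for $t\ge2$. The Neumann condition and the divergence theorem give
$$0\le\int_{\partial N_k}e\,|Y|=\int_{N_k}\langle\Theta,\nabla Y\rangle\le C_3E_{\epsilon_i}(u_i;\{1\le t\le2\})-\kappa_0E_{\epsilon_i}(u_i;\{t\ge2\}).$$
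The constants $C_3$ and $\kappa_0$ do not depend on $i$, so the proof is complete.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may take $M$ connected. Assume, for a contradiction, that it contains only finitely many closed minimal hypersurfaces.

A \emph{chamber} is a compact connected Riemannian manifold, with smooth and possibly empty minimal boundary, whose interior is an open subset of $(M,g)$. To \emph{cut} a chamber along a closed minimal hypersurface in its interior is to remove the hypersurface and complete each remaining component in its path metric. The resulting \emph{pieces} are again chambers. A two-sided component of the hypersurface gives two new boundary components, each a copy of it. A one-sided component gives one, its double cover.

The next lemma uses the foliation argument of \cite{BBN}, as does \cite{Song}.

\begin{lemma}\label{collar}
Every boundary component $\Sigma$ of a chamber is contracting or expanding.
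\end{lemma}

\begin{proof}
Extend the metric slightly beyond $\Sigma$. For a small function $v$ on $\Sigma$, let $H(v)$ be the mean curvature of its graph along the inward normal. The linearization of $H$ at $0$ is the Jacobi operator. Let $\mu$ be its first eigenvalue, with eigenfunction $\phi>0$.

If $\mu\ne0$, put $v_s=s\phi$. Then $H(v_s)=s\mu\phi+O(s^2)$ has a fixed strict sign for small $s>0$.

If $\mu=0$, the Jacobi operator is invertible on the orthogonal complement of $\phi$. The implicit function theorem gives a smooth family $v_s=s\phi+O(s^2)$ and a smooth real function $b$ with $H(v_s)=b(s)\phi$. Distinct small positive zeros of $b$ give distinct closed minimal hypersurfaces of $M$. So there are finitely many such zeros, and again $H(v_s)$ has a fixed strict sign for small $s>0$.

In both cases the graphs of $v_s$, for small $s\ge0$, foliate the required collar.
\end{proof}

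Consider the chambers all of whose boundary components are contracting. The manifold $M$ is one of them. Among them, choose one whose interior contains the fewest closed connected minimal hypersurfaces, and call it $U$. We show that it has the properties of Song's core.

\begin{lemma}\label{core}
Any two closed connected minimal hypersurfaces in the interior of $U$ intersect. Each such hypersurface $\Gamma$ satisfies $\alpha(\Gamma)>|\Sigma|$ for every component $\Sigma$ of $\partial U$.
\end{lemma}

\begin{proof}
Cut $U$ along a non-empty closed minimal hypersurface in its interior, and let $P$ be a piece. It contains fewer minimal hypersurfaces in its interior than $U$ does. So it has a boundary component that is not contracting, and any such component $T$ is new. We claim that
\begin{equation}\label{dominant}
|T|>|\partial P\setminus T|.
\end{equation}

Let $Z$ minimize area among the mod $2$ cycles homologous to $T$ in $P$. Since $\partial P$ is minimal, the classical regularity theory and the maximum principle \cite{Sim,SW} show that $Z$ is a closed minimal hypersurface, possibly empty, each of whose components is either interior or a component of $\partial P$. The interior components are two-sided, because $T+Z$ bounds. No component of $Z$ has an expanding side in $P$, since replacing it by a nearby leaf would lower the area.

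If $Z$ had an interior component, both of its sides would be contracting by Lemma \ref{collar}. Cutting $U$ along that component alone would contradict the choice of $U$. So $Z\subset\partial P$. By Lemma \ref{collar}, $T$ is expanding. Hence $T$ is not a component of $Z$, and $|Z|<|T|$. Now $T\cup Z$ is a non-empty union of boundary components that bounds in the connected manifold $P$, so it is all of $\partial P$. This proves \eqref{dominant}.

Now cut $U$ along a connected $\Gamma$. By \eqref{dominant}, no piece has two copies of $\Gamma$ in its boundary. So each piece has exactly one new boundary component. That component is not contracting, and its area is $\alpha(\Gamma)$. Each component $\Sigma$ of $\partial U$ belongs to some piece, so \eqref{dominant} gives $\alpha(\Gamma)>|\Sigma|$.

Finally, suppose that $\Gamma$ and $\Gamma'$ are disjoint, and cut along both. Since $U$ is connected, some piece has boundary components $T$ and $T'$ coming from $\Gamma$ and $\Gamma'$ respectively. We have just seen that neither is contracting. Then \eqref{dominant} gives $|T|>|T'|>|T|$, which is absurd.
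\end{proof}

Marques and Neves \cite[Theorem 1.1]{MN} proved that a closed Riemannian $(n+1)$-manifold with $2\le n\le6$ contains either $n+1$ pairwise disjoint closed connected minimal hypersurfaces, or infinitely many closed connected minimal hypersurfaces. By Lemma \ref{core}, it follows that $U\ne M$. So $\partial U\neq\varnothing$, and Section 2 applies to $U$.

Let $\alpha_1,\dots,\alpha_r$ be the values of $\alpha$ on the closed connected minimal hypersurfaces in the interior of $U$. By Lemma \ref{core}, each $\alpha_i$ exceeds $a$, and each sum in $\mathcal A(U)$ has at most one term. Theorems \ref{realize} and \ref{weyl} therefore give
\begin{equation}\label{last}
\omega_p\in\{0\}\cup\alpha_1\mathbb Z\cup\dots\cup\alpha_r\mathbb Z\quad\text{for all }p,\qquad\omega_{p+1}-\omega_p\to a>0.
\end{equation}

Choose $\eta>0$ with $\alpha_i>a+3\eta$ for all $i$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large numbers $x$ with $\dist(x,\alpha_i\mathbb Z)<\eta$ for all $i$. For such $x$, some multiple of $\alpha_i$ lies in $(x-\eta,x+\eta)$, and the next one exceeds $x+a+2\eta$. So by \eqref{last} the interval
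$$[x+\eta,\ x+a+2\eta]$$
contains no width. Its length is $a+\eta$. But the widths tend to infinity with steps that are eventually shorter than $a+\eta$, so they meet this interval when $x$ is large. This contradiction proves Theorem \ref{main}.\qed

\begin{remark}
The proof also recovers the local statement in \cite{Song}: a compact connected manifold of dimension between $3$ and $7$, with non-empty contracting minimal boundary, has infinitely many closed minimal hypersurfaces in its interior. One takes the chambers inside that manifold. They all have non-empty boundary, so \cite{MN} is not needed.
\end{remark}

\end{document}
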